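\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}

\title{\textbf{Maximally superintegrable magnetic geodesic flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

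\begin{document}

\maketitle

\begin{abstract}
We classify the maximally superintegrable magnetic geodesic flows on closed real-analytic manifolds, in every dimension and for polynomial integrals of any degree. If the field is not identically zero, the manifold is a complex projective space with its Fubini--Study metric, and the field is a multiple of the K\"ahler form. The same holds if all trajectories are closed and have bounded length and total curvature. We join the geodesic flow to the Larmor rotation by a path of circle actions and use equivariant cohomology to show that all Larmor frequencies coincide. The metric is then recovered from the complex trajectories through two nearby points, whose velocities turn out to lie on a line. We also construct complete homogeneous examples with arbitrary commensurable frequencies, which show that no such rigidity holds without compactness.
\end{abstract}

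\section{Introduction and main results}

A \emph{magnetic system} on a connected $n$-manifold $M$, $n\ge2$, consists of a Riemannian metric $g$ and a closed $2$-form $\sigma$. Its \emph{trajectories} are the solutions of
\begin{equation}\label{eq:lorentz}
\nabla_{\dot\gamma}\dot\gamma=A\dot\gamma,\qquad g(Av,w)=\sigma(v,w),
\end{equation}
and their velocities define the \emph{magnetic geodesic flow} on $TM$. The \emph{frequencies} at a point are the numbers $\mu\geq 0$ for which $\pm i\mu$ is an eigenvalue of $A$. The flow is \emph{maximally superintegrable} if it has $2n-1$ first integrals that are polynomial in the velocity, equivalently in the momenta, and whose differentials are independent at some point. No bound is placed on their degrees. Throughout the paper $M$, $g$, $\sigma$ and the coefficients of the integrals are real-analytic. The standard examples with $\sigma\neq0$ are the complex space forms with a multiple of the K\"ahler form, and Euclidean space with a constant nondegenerate field of commensurable frequencies.

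The search for further examples has mostly been carried out for integrals of low degree or under symmetry assumptions. B\'erub\'e and Winternitz \cite{BW} and Marchesiello, \v{S}nobl and Winternitz \cite{MSW} studied Euclidean spaces of dimension two and three, allowing a scalar potential. Ekelchik and Marchesiello \cite{EM} recently gave evidence that, in the plane, quadratic integrals force the field to be constant. Efimov \cite{Efimov} treated $\CP^k$, and Bolsinov and Jovanovi\'c \cite{BJ} obtained integrability, in general not maximal superintegrability, on large classes of homogeneous spaces. In their list of research problems, Bolsinov, Konyaev and Matveev \cite{BKM} discuss which magnetic geodesic flows are maximally superintegrable. They observe that products of spheres generally are not, and they ask for examples in dimension three \cite[Problem~48]{BKM}.

A parallel line of work concerns \emph{Zoll} systems, in which all trajectories of a given speed are closed with the same least period. At a single speed these are flexible on surfaces \cite{BP}, whereas Asselle and Benedetti \cite{AB} proved rigidity on closed surfaces along a sequence of speeds tending to zero. The closest result to ours is due to Benedetti, Bimmermann and Sanjay \cite{BBS}. Under the same hypothesis in higher dimensions, and for symplectic $\sigma$, they show that the system is almost K\"ahler, and that it is a complex space form if the almost complex structure is integrable. Superintegrable flows, however, need not be Zoll, because their frequencies may be unequal.

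Here we solve the classification problem on closed manifolds. Nothing is assumed about symmetry, the rank of $\sigma$, or the least periods.

\begin{theorem}\label{thm:main}
Let $(g,\sigma)$ be a real-analytic magnetic system on a closed connected manifold $M$ of dimension $n\ge2$, with $\sigma\not\equiv0$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The magnetic geodesic flow is maximally superintegrable.
\item[\textup{(ii)}] Every nonconstant trajectory is periodic, and the lengths and total geodesic curvatures of the trajectories over one least period are uniformly bounded.
\item[\textup{(iii)}] $n=2k$, $(M,g)$ is isometric to $\CP^k$ with a multiple of the Fubini--Study metric, and $\sigma$ is a constant multiple of the K\"ahler form.
\end{enumerate}
\end{theorem}

The hypothesis $\sigma\not\equiv0$ is necessary, since $S^2$ carries superintegrable metrics of nonconstant curvature \cite{MS}. In the presence of a field, integrals of higher degree produce nothing new.

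\begin{corollary}\label{cor:linear}
A maximally superintegrable real-analytic magnetic geodesic flow with $\sigma\not\equiv0$ on a closed manifold has $2n-1$ independent integrals of degree one. There is no such flow on a closed manifold that has odd dimension or is not simply connected.
\end{corollary}

On open manifolds the standard examples are far from exhaustive.

\begin{theorem}\label{thm:examples}
Let $k\ge2$ and let $\mu_1,\dots,\mu_{k-1}$ be positive rational numbers. There is a complete, homogeneous, maximally superintegrable magnetic system on $\R^{2k}$ with frequencies $1,\mu_1,\dots,\mu_{k-1}$, all of whose trajectories of speed less than $1$ are closed. Its field is not parallel unless all $\mu_j$ equal $1$. Its sectional curvature is negative when all $\mu_j$ are close to $1$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. In Section~\ref{sec:periodic} we show that (i) implies (ii), and that (ii) yields a path of circle actions (Proposition~\ref{prop:actions}). Section~\ref{sec:frequencies} proves that the frequencies are equal and computes the period and the volume (Propositions~\ref{prop:equal} and~\ref{prop:period}). Section~\ref{sec:radial} is local: it shows that the radial primitive of $\sigma$ has radial length (Proposition~\ref{prop:radial}). These facts are combined in Section~\ref{sec:classification} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}. The examples of Theorem~\ref{thm:examples} are constructed in Section~\ref{sec:examples}.

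\section{Preliminaries}\label{sec:prelim}

Let $\pi\colon TM\to M$ be the projection, and let $\lambda_v=g(v,d\pi\,\cdot)$ be the Liouville form. The magnetic geodesic flow $\varphi_t$ is Hamiltonian: its generator $X$ satisfies
\[
\iota_X\Omega=-dH,\qquad \Omega=d\lambda-\pi^*\sigma,\qquad H=\tfrac12|v|^2 .
\]
Multiplying $\sigma$ by a nonzero constant only reparametrizes the trajectories, so it does not affect the conditions of Theorem~\ref{thm:main}.

To treat all speeds at once, we work on the unit tangent bundle $SM$. Let $X_0$ be the geodesic vector field, and let $X_1$ be the generator of the \emph{Larmor rotation} $u\mapsto e^{tA}u$. Put
\begin{equation}\label{eq:Z}
Z_\theta=\cos\theta\,X_0+\sin\theta\,X_1,\qquad \theta\in\R,
\end{equation}
and denote its flow by $\varphi^\theta_t$. For $0<\theta<\pi/2$, the map $u\mapsto su$ with $s=\cot\theta$ carries $Z_\theta/\sin\theta$ to $X$ on the level of speed $s$. Every $Z_\theta$ preserves the Liouville measure, and the reversal $\rho(u)=-u$ satisfies
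\begin{equation}\label{eq:reversal}
\rho_*Z_\theta=Z_{\pi-\theta}.
\end{equation}
In the Sasaki metric, $|Z_\theta|^2=\cos^2\theta+\sin^2\theta\,|Au|^2$. The length of an orbit of $Z_\theta$ is therefore the integral of $(1+k_g^2)^{1/2}$ over the corresponding trajectory, where $k_g$ is the geodesic curvature. Thus condition (ii) says exactly that \emph{the orbits of $Z_\theta$, $0<\theta<\pi/2$, are closed and have uniformly bounded length}.

We shall use four known results.

\begin{lemma}[Gabrielov; {\cite[Section~3]{BM}}]\label{lem:gabrielov}
Let $\Psi$ be a real-analytic map on a real-analytic manifold, and let $S$ be a relatively compact semianalytic subset. Then the number of connected components of $S\cap\Psi^{-1}(c)$ is bounded independently of $c$.
\end{lemma}

\begin{lemma}[Palais--Stewart \cite{PS}]\label{lem:PS}
In a smooth one-parameter family of circle actions on a closed manifold, any two members are conjugate by a diffeomorphism isotopic to the identity.
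\end{lemma}

\begin{lemma}[Bott--Samelson; {\cite[Chapter~7]{Besse}, \cite{FLS}}]\label{lem:BS}
If the geodesic flow of a closed connected manifold of dimension at least two is periodic, then the fundamental group is finite, and the universal cover has the integral cohomology ring of a simply connected compact rank-one symmetric space.
\end{lemma}

\begin{lemma}[Duistermaat--Heckman \cite{DH}]\label{lem:DH}
Let a proper function $I$ with connected levels generate a free action of $\R/2\pi\Z$ on a symplectic manifold. Let $(B,\omega_c)$ be the reduced space at level $c$, and let $e\in H^2(B;\Z)$ be the Euler class of the circle bundle $I^{-1}(c)\to B$. Then $[\omega_c]$ is an affine function of $c$ with slope $\pm2\pi e$, and the symplectic volume of $\{c_1\le I\le c_2\}$ is $2\pi\int_{c_1}^{c_2}\vol(B,\omega_c)\,dc$.
\end{lemma}

\section{Periodicity via a path of circle actions}\label{sec:periodic}

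From now until the end of Section~\ref{sec:classification}, $M$ is closed and $\sigma\not\equiv0$. Write $W=SM\times(0,\pi/2)$, which we identify with $TM$ minus the zero section. We regard \eqref{eq:Z} as a single vector field $Z$ on $SM\times\R$.

\begin{lemma}\label{lem:bounded}
Condition \textup{(i)} of Theorem~\ref{thm:main} implies condition \textup{(ii)}.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_{2n-1}$ be the integrals, and let $D$ bound their degrees. The functions
\[
\hat f_i(u,\theta)=\sin^D\!\theta\; f_i(\cot\theta\cdot u)
\]
extend analytically to $SM\times\R$. The map $\Psi=(\hat f_1,\dots,\hat f_{2n-1},\theta)$ is constant along $Z$, and $Z$ has no zeros in $W$. Hence $d\Psi$ has rank at most $2n-1$ on $W$. The set $W_0\subset W$ on which the rank equals $2n-1$ is nonempty, because the $f_i$ are functions of $\Psi$. It is open, dense, semianalytic and invariant under the flow. The fibres of $\Psi|_{W_0}$ are embedded curves tangent to $Z$.

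These curves have uniformly bounded length. Indeed, cover the compact set $\overline W$ by finitely many closed analytic coordinate cubes, and let $x^i$ be a coordinate on one of them. By Sard's theorem, a given fibre meets $\{x^i=c\}$ in a discrete set for almost every $c$. By Lemma~\ref{lem:gabrielov}, applied to $(\Psi,x^i)$, the number of these points in the cube has a bound independent of the fibre and of $c$. Integration over $c$ bounds $\int|dx^i|$ along the fibre. Summing over coordinates and cubes gives a bound $C$ for the length.

Since $|Z_\theta|\ge\cos\theta$, a nonperiodic orbit in $W$ has infinite length. So every orbit in $W_0$ is periodic, of length at most $C$ and period at most $C/\cos\theta$. Periods are locally bounded below on $W$, because $Z$ does not vanish there. Passing to limits, we obtain the same conclusion for all orbits in $W$.
\end{proof}

The next step passes from individual closed orbits to a common period, up to and including zero and infinite speed.

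\begin{proposition}\label{prop:actions}
Assume \textup{(ii)}. There is a positive analytic function $\tau$ on a neighbourhood of $[0,\pi/2]$ such that $\varphi^\theta$ defines an effective action of $\R/\tau(\theta)\Z$ on $SM$.
\end{proposition}

\begin{proof}
We first bound the common periods. Let $C$ bound the lengths of the orbits. As $\sigma\not\equiv0$, the Liouville mean of $|Z_\theta|$ is at least some $c>0$ for all $\theta$. Suppose that $0<\theta<\pi/2$ and that $\varphi^\theta$ has least common period $\tau$. Points of smaller period are fixed by $\varphi^\theta_{\tau/p}$ for some prime $p$, so they lie in countably many proper analytic subsets. Almost every orbit therefore has least period $\tau$, and averaging the length bound gives
\begin{equation}\label{eq:taubound}
\tau\le C/c .
\end{equation}

We next produce a common period on some interval of speeds. The least period $T(v)$ of the flow $\varphi_t$ is finite and lower semicontinuous on $W$, so it has a point of continuity $v_0$. Choose an analytic function $\chi$ near $v_0$ with $X\chi(v_0)\ne0$. Near $v_0$, the period $T(v)$ is the solution close to $T(v_0)$ of $\chi(\varphi_Tv)=\chi(v)$, and hence is analytic. Differentiating $\varphi_{T(v)}v=v$ shows that $\xi\mapsto\xi-dT(\xi)X$ preserves $\Omega$. This means $dT\wedge dH=0$, which is the period--energy relation of \cite{Gordon}. Thus there is an analytic function $\tau(\theta)$ on an interval such that $\varphi^\theta_{\tau(\theta)}$ is the identity on an open subset of $SM$. By analyticity it is the identity on all of $SM$. These actions are effective, since $\tau(\theta)$ is the least period of some orbits.

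Let $(\theta_-,\theta_+)\subset(0,\pi/2)$ be the maximal interval to which $\tau$ continues as a positive analytic function. The identity $\varphi^\theta_{\tau(\theta)}=\Id$ persists, and the actions remain effective by Lemma~\ref{lem:PS}. By \eqref{eq:taubound} there are $\theta_i\to\theta_+$ with $\tau(\theta_i)\to\tau_+<\infty$. Choose $u_0$ with $Z_{\theta_+}(u_0)\ne0$, and an analytic function $\chi$ near $u_0$ with $Z_{\theta_+}\chi(u_0)\neq0$. Then $\tau_+>0$ and $\varphi^{\theta_+}_{\tau_+}=\Id$. The equation $\chi(\varphi^\theta_tu_0)=\chi(u_0)$ has a unique analytic solution $t(\theta)$ near $(\theta_+,\tau_+)$. It agrees with $\tau$ near $\theta_i$ for large $i$, so it continues $\tau$ past $\theta_+$. Hence $\theta_+=\pi/2$, and the same argument gives $\theta_-=0$ and a continuation past $0$. Effectiveness on the larger interval follows again from Lemma~\ref{lem:PS}.
\end{proof}

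Taking $\theta=0$, we see that the geodesic flow is periodic. By Lemma~\ref{lem:BS} the group $\pi_1(M)$ is finite, so condition (ii) passes to the universal cover. We therefore make the following standing assumption:
\begin{equation}\label{eq:standing}
\text{(ii) holds,}\qquad M\text{ is simply connected,}\qquad \tau(\pi/2)=2\pi .
\end{equation}
The last condition is achieved by scaling $\sigma$.

By Lemma~\ref{lem:PS}, the Larmor rotation is conjugate to the geodesic circle action. In particular it has no fixed point. So $A$ is invertible, $n=2k$, and $\sigma$ is symplectic. Since $e^{2\pi A}=\Id$ and the action is effective, the frequencies are constant positive integers
\[
m_1>m_2>\dots>m_N,\qquad \gcd(m_1,\dots,m_N)=1 .
\]
Correspondingly $TM=\bigoplus_j\mathcal E_j$, where $\mathcal E_j$ is a complex bundle of rank $k_j$ with complex structure $A/m_j$. As $[\sigma]^k\ne0$, Lemma~\ref{lem:BS} gives
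\begin{equation}\label{eq:ringM}
H^*(M;\Z)=\Z[h]/(h^{k+1}),\qquad \deg h=2 .
\end{equation}

Finally, the common period of the trajectories of speed $s=\cot\theta$ is $T(s)=\tau(\theta)\sin\theta$. By \eqref{eq:reversal}, $\tau(\pi-\theta)=\tau(\theta)$ near $\pi/2$. Thus $T$ is an analytic function of $s^2$ near $0$, and $T(0)=2\pi$.

\section{Equality of the frequencies via equivariant cohomology}\label{sec:frequencies}

The geodesic flow is reversible, so by conjugacy the Larmor rotation is reversible too. We now show that this forces $N=1$. The cohomology of the space of geodesics has been used to compute volumes since Weinstein \cite{Weinstein}; see also Yang \cite{Yang} for the complex projective case. Equivariant methods were used by Radeschi and Wilking \cite{RW} to exclude short geodesics on spheres.

Let $S^1$ act on $SM$ by the Larmor rotation, and let $e$ generate $H^2(BS^1;\Z)$. With the appropriate sign for $e$, the equivariant Euler class of $TM$ is
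\[
R=\prod_jR_j,\qquad R_j=\sum_{i=0}^{k_j}c_i(\mathcal E_j)\,(m_je)^{k_j-i}.
\]
We regard $R_j$ and $R$ as homogeneous polynomials in $\Z[h,e]$, of degrees $k_j$ and $k$. The coefficient of $e^k$ in $R$ is $\prod m_j^{k_j}\neq0$, so $R$ is not a zero divisor modulo $h^{k+1}$. The Gysin sequence then gives
\begin{equation}\label{eq:ring}
H^*_{S^1}(SM;\Z)=\Z[h,e]/(h^{k+1},R).
\end{equation}
Since $\chi(M)=k+1$, we also have $R(h,0)=\epsilon(k+1)h^k$ with $\epsilon=\pm1$.

Assume for the moment that $k\ge2$. Transport $\rho$ by the conjugacy of Lemma~\ref{lem:PS}. We obtain an involution $\iota$ of $SM$ that is isotopic to $\rho$ and conjugates the Larmor rotation to its inverse. It preserves no orbit, because no geodesic coincides with its reverse. It sends $e$ to $-e$ in \eqref{eq:ring}, and it fixes the generator $h$ of $H^2(SM;\Z)$. Hence in \eqref{eq:ring}
\[
\iota^*h=h':=h+\ell e\qquad\text{for some }\ell\in\Z .
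\]

\begin{lemma}\label{lem:ell}
The integer $\ell$ is not zero.
\end{lemma}

\begin{proof}
The sphere bundle $S(\mathcal E_1)$ is the fixed set of the subgroup of order $m_1$, so it is preserved by $\iota$. Thus $\iota$ induces a free involution of the simply connected closed manifold $P=\mathbb P(\mathcal E_1)$. Let $e_1$ be the Euler class of the circle bundle $S(\mathcal E_1)\to P$. Then $h^ke_1^{k_1-1}$ generates the top cohomology of $P$.

Suppose that $\ell=0$. The group $H^2(P;\Z)$ is torsion-free, and $H^2(P;\Q)=H^2_{S^1}(S(\mathcal E_1);\Q)$. So $h$ is an invariant class in $H^2(P;\Z)$. In the spectral sequence of the covering $P\to P/\iota$, the only obstruction to descending $h$ lies in $H^3(\Z/2;\Z)=0$. Hence $h$ is pulled back from $P/\iota$. The reduction of $e_1$ modulo $2$ is also a pullback, namely of the class $w_2$ of the $O(2)$-bundle $S(\mathcal E_1)/\iota\to P/\iota$. Therefore the nonzero top class of $P$ modulo $2$ is a pullback. This is impossible for a connected double cover of a closed manifold.
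\end{proof}

\begin{proposition}\label{prop:equal}
Under \eqref{eq:standing} we have $A^2=-\Id$, and all the actions of Proposition~\ref{prop:actions} are free. The quotient $B=SM/S^1$ has cohomology ring
\begin{equation}\label{eq:ringB}
H^*(B;\Z)=\Z[h,h']\Big/\Bigl(h^{k+1},\ \sum_{i=0}^kh^i{h'}^{\,k-i}\Bigr),\qquad e=\pm(h'-h).
\end{equation}
\end{proposition}

\begin{proof}
If $k=1$, there is a single frequency, which equals $1$. Then $R=e+2\epsilon h$, and \eqref{eq:ringB} holds with $h'=h+\epsilon e$. Let $k\ge2$.

\emph{Step 1: The polynomial $R$.} The substitution $(h,e)\mapsto(h',-e)$ is an involution $\iota^*$ of $\Z[h,e]$. It exchanges $h$ and $h'$ and preserves the ideal $(h^{k+1},R)$. The part of this ideal of degree $k$ is $\Z R$, so $\iota^*R=\pm R$. Setting $e=0$ shows that the sign is $+$. In degree $k+1$ we have
\begin{equation}\label{eq:relation}
{h'}^{\,k+1}=\alpha h^{k+1}+RL,\qquad \alpha\in\Z,\quad L=\beta h+\gamma e,\quad\beta,\gamma\in\Z .
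\end{equation}
Apply $\iota^*$ to \eqref{eq:relation} and eliminate ${h'}^{\,k+1}$. This gives $(1-\alpha^2)h^{k+1}=R\,(\iota^*L+\alpha L)$. Since $R$ contains the monomial $e^k$, it does not divide $h^{k+1}$, and so $\alpha=\pm1$. Setting $e=0$ in \eqref{eq:relation} gives $1-\alpha=\epsilon(k+1)\beta$. As $k\ge2$, it follows that $\alpha=1$ and $\beta=0$. Comparison of the coefficients of $h^ke$ gives $\gamma=\epsilon\ell$. By Lemma~\ref{lem:ell} we may divide by $\ell e=h'-h$:
\begin{equation}\label{eq:R}
R=\epsilon\,\frac{{h'}^{\,k+1}-h^{k+1}}{h'-h}=\epsilon\prod_{d\mid k+1,\ d>1}\Phi_d(h',h).
\end{equation}
Here $\Phi_d$ is the homogenized cyclotomic polynomial, of degree $\phi(d)$.

\emph{Step 2: The integer $\ell$.} The $\Phi_d$ are irreducible over $\Q$. Comparing leading coefficients in $e$, we find a partition of the divisors $d>1$ of $k+1$ into sets $D_j$ such that
\[
R_j=\Bigl(\frac{m_j}{\ell}\Bigr)^{k_j}\prod_{d\in D_j}\Phi_d(h',h),\qquad k_j=\sum_{d\in D_j}\phi(d),\qquad \prod_jm_j^{k_j}=|\ell|^k .
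\]
Since $R_j(h,0)$ has an integer coefficient,
\begin{equation}\label{eq:integral}
\Bigl(\frac{m_j}{\ell}\Bigr)^{k_j}\prod_{d\in D_j}\Phi_d(1,1)\in\Z .
\end{equation}
Recall that $\Phi_d(1,1)=p$ if $d$ is a power of a prime $p$, and that $\Phi_d(1,1)=1$ for all other $d>1$.

Let $p$ be a prime dividing $\ell$, and let $j$ be any index with $p\nmid m_j$. Such an index exists because the $m_j$ have no common factor. If $v_p$ is the $p$-adic valuation, then \eqref{eq:integral} gives
\[
k_j\le k_j\,v_p(\ell)\le\#\{d\in D_j: d\text{ is a power of }p\}\le\#D_j\le k_j .
\]
Equality holds throughout. So $\phi(d)=1$ for all $d\in D_j$, and hence $D_j=\{2\}$, $k_j=1$, $p=2$ and $v_2(\ell)=1$.

Thus either $|\ell|=1$ or $|\ell|=2$. Suppose that $|\ell|=2$. Then all frequencies are powers of $2$. Since the sets $D_j$ are disjoint, exactly one frequency is odd, namely $m_N=1$, and $D_N=\{2\}$. From
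\[
\sum_{j<N}k_j=k-1,\qquad\sum_{j<N}k_j\,v_2(m_j)=k
\]
we obtain an index $j<N$ with $k_j=1$ and $m_j=4$. This requires $D_j=\{2\}$ as well, a contradiction.

Hence $|\ell|=1$, and the only frequency is $1$. The Larmor rotation is then free, and so are the actions conjugate to it. Formula \eqref{eq:ringB} follows from \eqref{eq:ring} and \eqref{eq:R}.
\end{proof}

The ring \eqref{eq:ringB} determines both the period function and the volume.

\begin{proposition}\label{prop:period}
Under \eqref{eq:standing} there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:period}
T(s)=\frac{2\pi}{\sqrt{1+\kappa s^2}},\qquad \vol(M,g)=\frac1{k!}\Bigl(\frac{4\pi}{\kappa}\Bigr)^k .
\end{equation}
Every geodesic is closed, with least period $2\pi/\sqrt\kappa$.
\end{proposition}

\begin{proof}
Write $[\sigma]=ah$ with $a\ne0$. Since $A^2=-\Id$, the form $\sigma^k/k!$ is the Riemannian volume form, so $\vol(M,g)=|a|^k/k!$.

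Define $I=I(H)$ by $I(0)=0$ and $dI/dH=T/2\pi$. This function generates a free action of $\R/2\pi\Z$ away from the zero section. On the level of speed $s$, identified with $SM$, the form $\Omega$ equals $s\,d\lambda-\pi^*\sigma$. The reduced class therefore tends to $-ah$ as $s\to0$. By Lemma~\ref{lem:DH},
\[
-[\omega_I]=(a-t)h+th',\qquad t=\pm2\pi I,
\]
with a fixed sign. In the ring \eqref{eq:ringB} we have ${h'}^{\,k+1}=0$ and $h^{k-1}{h'}^{\,k}=-h^k{h'}^{\,k-1}$. Hence
\[
\bigl((a-t)h+th'\bigr)^{2k-1}=\binom{2k-1}{k}\bigl(t(a-t)\bigr)^{k-1}(a-2t)\;h^k{h'}^{\,k-1}.
\]
The scalar factor is a constant multiple of the derivative of $(t(a-t))^k$. It does not change sign for $I>0$, because $\omega_I$ is symplectic.

On the other hand $\Omega^n=(d\lambda)^n$, so the symplectic volume of $\{H\le E\}$ is a constant multiple of $E^k$. Lemma~\ref{lem:DH} and $T(0)=2\pi$ now give
\[
H=I+cI^2,\qquad c=\pm2\pi/|a| .
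\]
As $H$ is unbounded, $c>0$. Thus $2\pi/T=dH/dI=\sqrt{1+4cH}$, which is \eqref{eq:period} with $\kappa=2c=4\pi/|a|$. The geodesic action is free, and its period is $\tau(0)=\lim_{s\to\infty}sT(s)=2\pi/\sqrt\kappa$.
\end{proof}

\section{A local radial identity}\label{sec:radial}

We now turn periodicity into a statement about the metric. Write $J=A$, so that $J^2=-\Id$. Fix $x\in M$, use normal coordinates centred at $x$, and let $r$ be the distance from $x$. Let $b$ be the \emph{radial primitive} of $\sigma$, that is, the smooth $1$-form near $x$ with
\[
db=\sigma,\qquad b(\partial_r)=0 .
\]
If $\gamma$ is a unit-speed geodesic from $x$ and $Y$ is a normal Jacobi field with $Y(0)=0$, then
\begin{equation}\label{eq:b}
b(Y(r))=\int_0^r g(J\dot\gamma,Y)\,dt .
\end{equation}
In particular $|b|^2=r^2/4+O(r^3)$.

All the data extend holomorphically to a small ball in $\C^n$. For $|t|\le3$ and small $y\in\C^n$, consider the boundary value problem
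\begin{equation}\label{eq:bvp}
\nabla_{c'}c'=tJc',\qquad c(0)=0,\quad c(1)=y .
\end{equation}
Its linearization at $c\equiv0$ is the map $c'(0)\mapsto\int_0^1e^{\xi tJ}c'(0)\,d\xi$, which is invertible for $|t|<2\pi$. So \eqref{eq:bvp} has a unique small solution. It is holomorphic in $(t,y)$ and of size $O(|y|)$. Put $V(t,y)=c'(1)$. For $t\ne0$, the vector
\[
v(t)=V(t,y)/t
\]
is the final velocity of a complex trajectory that goes from $x$ to $y$ in time $t$. For real $y$ we have $V(0,y)=r\partial_r$.

\begin{lemma}\label{lem:line}
If $y$ is sufficiently small, then $v(t)$ is independent of $t$ modulo $\C\,V(0,y)$, for $0<|t|\le2$.
\end{lemma}

\begin{proof}
The idea is to complete the family $v(t)$ to a compact rational curve, on which $v$ has a single pole.

\emph{Step 1: Linearization.} The maps $\Theta_\vartheta=\varphi_{\vartheta T/2\pi}$ form an analytic action of $\R/2\pi\Z$ on $TM$ that fixes the zero section. Here we use that $T$ is analytic in $H$. The linearized action at $(x,0)$ fixes $\delta x+J\delta v$ and multiplies $-J\delta v$ by $e^{\vartheta J}$. By Bochner's averaging argument there are analytic coordinates near $(x,0)$ in which the action is linear. We complexify them and split the moving part into the $\pm i$-eigenspaces of $J$. This gives holomorphic coordinates $(z,w_+,w_-)\in\C^n\times\C^k\times\C^k$ in which
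\[
\Theta_\vartheta(z,w_+,w_-)=(z,\zeta w_+,\zeta^{-1}w_-),\quad \zeta=e^{i\vartheta},\qquad \pi=z+w_++w_-+O(2).
\]
By analytic continuation, $\Theta_\vartheta=\varphi_{\vartheta T/2\pi}$ holds for complex $|\vartheta|\le3$ and small complex initial data.

\emph{Step 2: Trajectories of prescribed phase.} Let $K$ be the Riemann sphere with the open disc $\{e^{i\vartheta}:|\vartheta|<1\}$ removed. For $\zeta\in K$ with $|\zeta|\le2$, consider the equations
\begin{equation}\label{eq:phase}
\pi(z,p_+,\zeta p_-)=0,\qquad\pi(z,\zeta p_+,p_-)=y
\end{equation}
in the unknowns $(z,p_+,p_-)$. Their linearization is invertible whenever $\zeta\ne1$, including at $\zeta=0$. For small $y$ they therefore have a unique small solution, which is holomorphic in $\zeta$. For $\zeta\neq0$, the second point in \eqref{eq:phase} is the image of the first under $\zeta$.

For $|\zeta|\ge1/2$, including $\zeta=\infty$, we argue in the same way with the points $(z,\zeta^{-1}p_+,p_-)$ and $(z,p_+,\zeta^{-1}p_-)$. By uniqueness, the two pairs of points agree on the overlap. Let $\tilde v(\zeta)\in\C^n$ be the velocity component of the second point. Then $\tilde v$ is holomorphic on a neighbourhood of $K$.

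\emph{Step 3: The maximum principle.} For $1/2\le|t|\le2$, the trajectory given by \eqref{eq:bvp} has velocity $O(|y|)$ and energy $O(|y|^2)$. Its phase is therefore $\vartheta(t)=2\pi t/T=t+O(|y|^2)$. By uniqueness,
\begin{equation}\label{eq:glue}
v(t)=\tilde v\bigl(e^{i\vartheta(t)}\bigr)\qquad\text{whenever }|\vartheta(t)|\ge1 .
\end{equation}
For small $y$ this applies on the circle $|t|=2$. By Rouch\'e's theorem, every $\vartheta$ with $|\vartheta|=1$ equals $\vartheta(t)$ for some $t$ with $1/2<|t|<3/2$.

Let $\Lambda$ be a linear functional on $\C^n$ that vanishes on $V(0,y)$. Then $\Lambda v$ is holomorphic on $|t|\le2$, and \eqref{eq:glue} gives
\[
\max_{|t|=2}|\Lambda v|\le\max_K|\Lambda\tilde v|=\max_{\partial K}|\Lambda\tilde v|\le\max_{|t|\le3/2}|\Lambda v| .
\]
So $|\Lambda v|$ has an interior maximum, and $\Lambda v$ is constant.
\end{proof}

\begin{proposition}\label{prop:radial}
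Under \eqref{eq:standing}, the radial primitive at any point $x$ satisfies
\begin{equation}\label{eq:radial}
|b|=\frac1{\sqrt\kappa}\tan\frac{\sqrt\kappa\,r}{2}\qquad\text{for small }r .
\end{equation}
\end{proposition}

\begin{proof}
Fix a speed $s>0$. For short times, the trajectories that leave $x$ with speed $s$ fill a punctured neighbourhood of $x$ diffeomorphically. Let $\mathcal V_s$ be their velocity field. Its image in $TM$ is obtained by flowing a sphere that lies in one fibre and in one energy level. It is therefore Lagrangian, which means
\begin{equation}\label{eq:lagrangian}
d\mathcal V_s^\flat=\sigma .
\end{equation}
By Lemma~\ref{lem:line}, the part of $\mathcal V_s^\flat$ orthogonal to $dr$ is a $1$-form $\tilde b=O(r)$ that does not depend on $s$. Thus, near $x$,
\begin{equation}\label{eq:Vs}
\mathcal V_s^\flat=\sqrt{s^2-|\tilde b|^2}\;dr+\tilde b .
\end{equation}
Subtracting the identities \eqref{eq:lagrangian} for two different speeds gives $d|\tilde b|^2\wedge dr=0$. So $|\tilde b|^2$ is a function of $r$, and \eqref{eq:lagrangian} becomes $d\tilde b=\sigma$. Integration along rays shows that $\tilde b$ satisfies \eqref{eq:b}, and hence $\tilde b=b$. Since $|b|^2$ is analytic, we can write $|b|^2=\beta(r^2)$ with $\beta$ analytic and $\beta(q)=q/4+O(q^2)$.

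It remains to identify $\beta$. Along a trajectory that leaves $x$ with small speed $s$, put $q=r^2$. By \eqref{eq:Vs},
\[
\dot q^2=4q\bigl(s^2-\beta(q)\bigr)
\]
for small positive times. By analyticity this holds for all times, since the trajectory stays close to $x$. As $q$ is not constant, $\ddot q=2s^2-2(q\beta)'$. So $q$ oscillates between $0$ and the first positive root of $\beta=s^2$.

The function $z=|b|=\sqrt{\beta(r^2)}$ has an analytic inverse $r=r(z)$ near $0$, with $r'(0)=2$. The period of $q$ is
\[
2\int_0^s\frac{r'(z)\,dz}{\sqrt{s^2-z^2}}=2\int_0^{\pi/2}r'(s\sin\psi)\,d\psi .
\]
The period $T(s)$ is an integer multiple of this number, and both tend to $2\pi$ as $s\to0$. They are therefore equal for small $s$. This equality determines every Taylor coefficient of $r'$. For $T$ as in \eqref{eq:period}, it is satisfied by $r'(z)=2/(1+\kappa z^2)$, which gives \eqref{eq:radial}.
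\end{proof}

\section{Global classification}\label{sec:classification}

The last step follows the pattern of Berger's proof of the Blaschke conjecture for spheres \cite[Appendix~D]{Besse}: a volume computed by topology forces equality in a geometric inequality. Here the inequality comes from \eqref{eq:radial} and Stokes' theorem. Put $r_0=\pi/\sqrt\kappa$.

\begin{lemma}\label{lem:inj}
Under \eqref{eq:standing}, the injectivity radius of $(M,g)$ is $r_0$, and \eqref{eq:radial} holds for all $r<r_0$.
\end{lemma}

\begin{proof}
Along a unit-speed geodesic $\gamma$ from $x$, formula \eqref{eq:b} defines $|b|^2$ as a quotient of analytic functions of $r$. Its poles can occur only at conjugate points. The square of \eqref{eq:radial} is therefore an identity between such quotients for all $r>0$. Its right-hand side has a pole at $r_0$, so $\gamma(r_0)$ is conjugate to $x$.

All geodesics have least period $2r_0$. The index form on $[0,2r_0]$ with fixed endpoints has constant nullity $n-1$. Its index $\nu$ is therefore the same for all geodesics, and it counts the conjugate points in $(0,2r_0)$.

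The energy on the free loop space $\mathcal LM$ is a Morse--Bott function. Its nonconstant critical manifolds are copies of $SM$, and each has index at least $\nu$. If $\nu\ge2$, then $\mathcal LM$ is obtained from $M$, up to homotopy, by attaching cells of dimension at least two. It is then simply connected. But $\pi_1(\mathcal LM)\cong\pi_2(M)\cong\Z$ by \eqref{eq:ringM}. Hence $\nu=1$, and $r_0$ is the first conjugate distance along every geodesic.

By Klingenberg's lemma \cite{Klingenberg}, the injectivity radius is the smaller of the conjugate radius and half the length of a shortest closed geodesic. Both numbers equal $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:bounded} shows that (i) implies (ii).

Assume (ii), and suppose first that \eqref{eq:standing} holds. Fix $x$. For $r<r_0$, let $\mathsf V(r)$ be the volume of the ball of radius $r$ about $x$, and let $S_r$ be its boundary. Since $\sigma^k/k!$ is the volume form and $\sigma=db$,
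\begin{equation}\label{eq:iso}
k\,\mathsf V(r)=\int_{S_r}\frac{b\wedge\sigma^{k-1}}{(k-1)!}=\int_{S_r}b(J\partial_r)\,d\mathrm{area}\le\frac1{\sqrt\kappa}\tan\frac{\sqrt\kappa\,r}{2}\;\mathsf V'(r).
\end{equation}
The function
\[
\mathsf V_0(r)=\frac1{k!}\Bigl(\frac{4\pi}\kappa\Bigr)^k\sin^{2k}\frac{\sqrt\kappa\,r}2
\]
satisfies the corresponding differential equation, and $\mathsf V/\mathsf V_0\to1$ as $r\to0$. So $\mathsf V/\mathsf V_0$ is nondecreasing and at least $1$. By Proposition~\ref{prop:period},
\[
\lim_{r\to r_0}\mathsf V(r)\le\vol(M,g)=\mathsf V_0(r_0).
\]
Hence equality holds in \eqref{eq:iso} for all $r$. This means that $b^\sharp=|b|\,J\partial_r$.

Let $\gamma$ be the geodesic with unit initial vector $u$, and let $Y$ be the Jacobi field with $Y(0)=0$ and $Y'(0)=\xi\perp u$. Put $f=g(J\dot\gamma,Y)$. Then \eqref{eq:b} reads
\[
\int_0^rf\,dt=\frac1{\sqrt\kappa}\tan\frac{\sqrt\kappa\,r}2\;f(r),
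\]
and solving this equation gives
\begin{equation}\label{eq:f}
f(r)=g(Ju,\xi)\,\frac{\sin\sqrt\kappa\,r}{\sqrt\kappa}.
\end{equation}
We have $Y(r)=r\xi-\frac{r^3}6\mathrm{Rm}(\xi,u)u+O(r^4)$ in a parallel frame, where $\mathrm{Rm}$ is the curvature tensor. The coefficient of $r^2$ in \eqref{eq:f} gives $g((\nabla_uJ)u,\xi)=0$. Since $\nabla_uJ$ is skew, it follows that $(\nabla_uJ)u=0$ for all $x$ and $u$. Thus $\nabla\sigma$ is totally skew-symmetric, and it vanishes because $d\sigma=0$. So $(g,J)$ is K\"ahler. The coefficient of $r^3$ in \eqref{eq:f}, with $\xi=Ju$, now gives
\[
g\bigl(\mathrm{Rm}(Ju,u)u,Ju\bigr)=\kappa .
\]
A complete simply connected K\"ahler manifold of constant positive holomorphic sectional curvature is $\CP^k$ with a multiple of the Fubini--Study metric \cite[Chapter~IX]{KN}.

For general $M$, this argument identifies the universal cover. Deck transformations preserve $g$ and $\sigma$, so they are holomorphic. Every holomorphic automorphism of $\CP^k$ has a fixed point. The covering is therefore trivial, and (iii) holds.

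Finally, assume (iii). The group $PU(k+1)$ acts on $(TM,\Omega)$ and preserves $H$. The momentum of one of its Killing fields $\mathsf K$ is $g(\mathsf K,v)+f_{\mathsf K}$, where $df_{\mathsf K}=\iota_{\mathsf K}\sigma$. This is an analytic integral of degree one. The rank of the momentum map at a point equals the dimension of the group orbit through that point. The group is transitive on each level of positive speed, so this rank is $2n-1$ away from the zero section. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
By Theorem~\ref{thm:main}, the manifold is $\CP^k$, which is simply connected and has even dimension. The required integrals were exhibited in the last paragraph of the proof.
\end{proof}

\section{Examples and the role of compactness}\label{sec:examples}

We begin with an example showing that the bound in condition (ii) is needed.

\begin{example}[Flat tori]
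On a flat torus of even dimension, take a constant nondegenerate field with commensurable frequencies. Every trajectory is closed, but the lengths grow linearly with the speed. By Theorem~\ref{thm:main} the flow is not maximally superintegrable, although its lift to Euclidean space is.
\end{example}

The examples of Theorem~\ref{thm:examples} are deformations of complex hyperbolic space in horospherical coordinates. Their higher integrals are products of powers of two functions whose phases rotate at commensurable rates. This mechanism is familiar from the systems of Tremblay, Turbiner and Winternitz \cite{TTW}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Use coordinates $y>0$ and $z,\xi_j,\eta_j\in\R$, where $1\le j\le k-1$. Put
\[
\alpha=dz+\frac12\sum_j(\eta_j\,d\xi_j-\xi_j\,d\eta_j),\qquad
g=\frac{dy^2+\alpha^2}{y^2}+\sum_j\frac{d\xi_j^2+d\eta_j^2}{\mu_jy},\qquad
\sigma=-d\Bigl(\frac\alpha y\Bigr).
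\]

\emph{Step 1: The geometry.} The Heisenberg translations and the dilations $(y,z,\xi,\eta)\mapsto(c^2y,c^2z,c\xi,c\eta)$ preserve $g$ and $\alpha/y$. Together they act transitively, so $g$ is complete. The frame
\[
e_0=y\partial_y,\quad e_1=y\partial_z,\quad
U_j=\sqrt{\mu_jy}\,\Bigl(\partial_{\xi_j}-\frac{\eta_j}2\partial_z\Bigr),\quad
U_j'=\sqrt{\mu_jy}\,\Bigl(\partial_{\eta_j}+\frac{\xi_j}2\partial_z\Bigr)
\]
is orthonormal. The only nonzero components of $\sigma$ are $\sigma(e_0,e_1)=1$ and $\sigma(U_j,U_j')=\mu_j$, so the frequencies are as stated.

We have $[U_j,U_j']=\mu_je_1$. If $\mu_j\ne1$, the eigendistribution of $A^2$ that contains $U_j$ and $U_j'$ is therefore not integrable, and $\sigma$ is not parallel. If all $\mu_j$ equal $1$, then $g$ is the complex hyperbolic metric. The structure constants of the frame depend continuously on the $\mu_j$, so the curvature remains negative for nearby values.

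\emph{Step 2: The integrals.} In canonical momenta, set
\[
q=yp_y,\quad w=yp_z,\quad P_j=p_{\xi_j}-\frac{\eta_j}2p_z,\quad Q_j=p_{\eta_j}+\frac{\xi_j}2p_z,\quad S=\frac12\sum_j\mu_j(P_j^2+Q_j^2).
\]
The Hamiltonian is
\begin{equation}\label{eq:Hex}
H=\tfrac12q^2+\tfrac12(w-1)^2+yS .
\end{equation}
The symmetries give the $2k$ linear integrals
\begin{gather*}
p_z,\qquad \tilde P_j=p_{\xi_j}+\frac{\eta_j}2p_z,\qquad \tilde Q_j=p_{\eta_j}-\frac{\xi_j}2p_z,\\
\Delta=yp_y+zp_z+\frac12\sum_j(\xi_jp_{\xi_j}+\eta_jp_{\eta_j}).
\end{gather*}
Hamilton's equations give
\[
\dot w=qw,\qquad\dot q=-w(w-1)-yS,\qquad (P_j+iQ_j)^{\textstyle\cdot}=i\mu_jw\,(P_j+iQ_j).
\]
In particular $S$ is conserved. The quadratic function $G=p_z(w-1+iq)+S$ then satisfies
\begin{equation}\label{eq:G}
\dot G=-iwG .
\end{equation}
Write $\mu_j=a_j/b_j$ with positive integers $a_j$ and $b_j$. The functions
\[
|G|^2\qquad\text{and}\qquad F_j=(P_j+iQ_j)^{b_j}\,G^{a_j}
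\]
are integrals that are polynomial in the momenta.

On the set $\{p_z\neq0\}$, the $4k$ real functions
\begin{equation}\label{eq:coords}
p_z,\quad\Delta,\quad\tilde P_j,\quad\tilde Q_j,\quad P_j,\quad Q_j,\quad\operatorname{Re}G,\quad\operatorname{Im}G
\end{equation}
form a global coordinate system. Indeed, $\tilde P_j-P_j=\eta_jp_z$ and $Q_j-\tilde Q_j=\xi_jp_z$ determine $\xi$ and $\eta$. Next, $G$ determines $w$ and $q$, and hence $y$ and $p_y$. Finally, $\Delta$ determines $z$. In these coordinates, the $4k-1$ integrals
\[
p_z,\quad\Delta,\quad\tilde P_j,\quad\tilde Q_j,\quad|G|^2,\quad\operatorname{Re}F_j,\quad\operatorname{Im}F_j
\]
are visibly independent wherever $G$ and all $P_j+iQ_j$ are nonzero. The flow is therefore maximally superintegrable.

\emph{Step 3: Slow trajectories.} If the speed is $s<1$, then \eqref{eq:Hex} gives $w\ge1-s>0$. In particular $p_z\ne0$, and the phase $\int w\,dt$ increases without bound. When this phase has increased by $2\pi\,b_1\cdots b_{k-1}$, all the coordinates \eqref{eq:coords} have returned to their initial values. The trajectory is closed.
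\end{proof}

\begin{remark}
Theorem~\ref{thm:examples} shows that Proposition~\ref{prop:equal} has no local counterpart, so its use of topology is essential. It also shows that complex hyperbolic space is a limit of other maximally superintegrable systems, whereas $\CP^k$ is the only closed example. We do not claim a classification on open manifolds, nor for data that are only smooth. In particular, Corollary~\ref{cor:linear} answers \cite[Problem~48]{BKM} only for closed real-analytic manifolds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} L.~Asselle and G.~Benedetti, \emph{Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 1871--1897.

\bibitem{BBS} G.~Benedetti, J.~Bimmermann and S.~Sanjay, \emph{On the rigidity of Hamiltonians which are Zoll near a minimum, with an application to magnetic systems and almost-K\"ahler manifolds}, arXiv:2604.06951.

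\bibitem{BW} J.~B\'erub\'e and P.~Winternitz, \emph{Integrable and superintegrable quantum systems in a magnetic field}, J. Math. Phys. \textbf{45} (2004), 1959--1973.

\bibitem{Besse} A.~L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{BM} E.~Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

\bibitem{BP} J.~Bohr and G.~P. Paternain, \emph{Zoll magnetic structures and ruled surfaces}, arXiv:2606.25173.

\bibitem{BJ} A.~V. Bolsinov and B.~Jovanovi\'c, \emph{Magnetic flows on homogeneous spaces}, Comment. Math. Helv. \textbf{83} (2008), 679--700.

\bibitem{BKM} A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev, \emph{Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry}, arXiv:2611.39065.

\bibitem{DH} J.~J. Duistermaat and G.~J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982), 259--268.

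\bibitem{Efimov} D.~I. Efimov, \emph{The magnetic geodesic flow in a homogeneous field on the complex projective space}, Siberian Math. J. \textbf{45} (2004), 465--474.

\bibitem{EM} T.~Ekelchik and A.~Marchesiello, \emph{Superintegrable 2D systems in magnetic fields with a parabolic type integral}, arXiv:2604.20465.

\bibitem{FLS} U.~Frauenfelder, C.~Labrousse and F.~Schlenk, \emph{Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, J. Topol. Anal. \textbf{7} (2015), 407--451.

\bibitem{Gordon} W.~B. Gordon, \emph{On the relation between period and energy in periodic dynamical systems}, J. Math. Mech. \textbf{19} (1969), 111--114.

\bibitem{Klingenberg} W.~Klingenberg, \emph{Riemannian geometry}, 2nd ed., de Gruyter, 1995.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry}, Vol.~II, Interscience, 1969.

\bibitem{MSW} A.~Marchesiello, L.~\v{S}nobl and P.~Winternitz, \emph{Three-dimensional superintegrable systems in a static electromagnetic field}, J. Phys. A \textbf{48} (2015), 395206.

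\bibitem{MS} V.~S. Matveev and V.~V. Shevchishin, \emph{Two-dimensional superintegrable metrics with one linear and one cubic integral}, J. Geom. Phys. \textbf{61} (2011), 1353--1377.

\bibitem{PS} R.~S. Palais and T.~E. Stewart, \emph{Deformations of compact differentiable transformation groups}, Amer. J. Math. \textbf{82} (1960), 935--937.

\bibitem{RW} M.~Radeschi and B.~Wilking, \emph{On the Berger conjecture for manifolds all of whose geodesics are closed}, Invent. Math. \textbf{210} (2017), 911--962.

\bibitem{TTW} F.~Tremblay, A.~V. Turbiner and P.~Winternitz, \emph{An infinite family of solvable and integrable quantum systems on a plane}, J. Phys. A \textbf{42} (2009), 242001.

\bibitem{Weinstein} A.~Weinstein, \emph{On the volume of manifolds all of whose geodesics are closed}, J. Differential Geom. \textbf{9} (1974), 513--517.

\bibitem{Yang} C.~T. Yang, \emph{Any Blaschke manifold of the homotopy type of $\mathbb{CP}^n$ has the right volume}, Pacific J. Math. \textbf{151} (1991), 379--394.

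\end{thebibliography}

\end{document}
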